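\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\numberwithin{equation}{section}

\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Imm}{Im}

\begin{document}

\title[Hermitian forms and VOAs of moonshine type]{Invariant Hermitian forms for vertex operator algebras of moonshine type}
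\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B69; Secondary 11F22, 17B67}

\begin{abstract}
We study the unitarity of holomorphic vertex operator algebras of central charge $24$ with trivial weight one subspace. We prove that the signatures of an invariant Hermitian form on such an algebra $V$ are the coefficients of one of four explicit modular functions. Three of them are realized on the moonshine module. In particular, $V$ is unitary as soon as the form has fewer than $96256$ negative directions on the $196884$-dimensional space $V_2$. The main method is to interpret the signature as the trace of an involution of the monster Lie algebra. No automorphism of $V$ is needed.
\end{abstract}
\maketitle

\section{Introduction}

Every strongly regular holomorphic vertex operator algebra (VOA) is expected to be unitary; see \cite[Section 14]{CC}. In central charge $24$, this was proved for the $70$ VOAs with $V_1\neq 0$ by Lam \cite{Lam} and, independently, by Carpi, Gaudio, Giorgetti and Hillier \cite{CGGH}. Both proofs use the classification of these VOAs, and both begin with a large subVOA that is already known to be unitary. The more recent positivity theorems for modules and fusion products \cite{Gui,OAI} also start from a unitary VOA.

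The remaining case in central charge $24$ is $V_1=0$. The moonshine module $V^\natural$ is unitary \cite{FLM,DL}, and it is conjectured in \cite{FLM} to be the only example. For an arbitrary $V$ of this kind, however, neither a non-trivial automorphism nor a strongly regular conformal proper subVOA is known to exist. The methods above therefore have no starting point.

A unitary structure has two ingredients: an anti-linear involution $\phi$, and the positivity of the invariant Hermitian form determined by $\phi$. This article is about the second one. Let $s(n)$ be the signature of the form on $V_{n+1}$, and set $S_\phi=\sum_n s(n)q^n$. We show that $S_\phi$ is one of the functions
\begin{equation}\label{Eq:four}
\begin{aligned}
J&=j-744&&=q^{-1}+196884q+21493760q^2+\cdots,\\
T_{2A}&=t+24+4096\,t^{-1}&&=q^{-1}+4372q+96256q^2+\cdots,\\
T_{2B}&=t+24&&=q^{-1}+276q-2048q^2+\cdots,\\
T_{2a}&=E_6(2\tau)/\eta(2\tau)^{12}&&=q^{-1}-492q-22590q^3+\cdots,
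\end{aligned}
\end{equation}
where $q=e^{2\pi i\tau}$ and $t=(\eta(\tau)/\eta(2\tau))^{24}$ (Theorem \ref{Thm:main}). The first three are the McKay--Thompson series of the identity and of the involutions of the Monster \cite{CN}. The last one is the non-monstrous replicable function $2a$ of \cite{ACMS}. Hence positivity in all weights follows from a single inequality in weight two, namely $s(1)>4372$, and this bound is sharp. The proof uses only the simplicity of $V$, its central charge and its character. It does not use rationality or $C_2$-cofiniteness.

This is a partial result, and it falls short of the unitarity conjecture in central charge $24$. We do not prove that an anti-linear involution exists. Nor do we prove that a VOA carrying a form of one of the three indefinite types also carries a definite one.

If $V$ is already known to be unitary, then $S_\phi$ is the graded trace of an automorphism (Proposition \ref{Prop:known}). In general no such automorphism is available. Our main observation is that a substitute always exists on the Lie algebra of physical states, and that the no-ghost theorem identifies its traces with the signatures of $V$. The Lie algebra, its homology and the passage from a twisted denominator identity to replication formulas are due to Borcherds \cite{Bo}, who applied them to automorphisms of $V^\natural$. The formulas themselves go back to \cite{CN} and \cite{Ma}. General results on their solutions are given in \cite{ACMS,CG}. For the system that occurs here we give a short direct solution, which avoids computer calculations.

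The article is organized as follows. Section 2 introduces invariant Hermitian forms and their signature series. In Section 3, we recall the Lie algebra of physical states and construct the involution. Section 4 derives the replication formulas and solves them. The main theorem and its consequences for unitarity are in Section 5.

\section{Hermitian forms and signatures}

Let $(V,Y,\1,\omega)$ be a simple self-dual VOA of CFT-type over $\C$. It has a unique invariant bilinear form $\la\cdot,\cdot\ra$ with $\la\1,\1\ra=1$ \cite{Li}. This form is symmetric and non-degenerate, distinct weight spaces are orthogonal, and $L(n)$ is adjoint to $L(-n)$ \cite{FHL}. By uniqueness, it is preserved by $\Aut(V)$.

\begin{defi}[\cite{DL}]
An \emph{anti-linear involution} of $V$ is an anti-linear map $\phi:V\to V$ such that $\phi^2=1$, $\phi(\1)=\1$, $\phi(\omega)=\omega$ and $\phi(u_nv)=\phi(u)_n\phi(v)$ for all $u,v\in V$ and $n\in\Z$.
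\end{defi}

The bilinear form $\overline{\la\phi(u),\phi(v)\ra}$ is again invariant and normalized, so it equals $\la u,v\ra$. Thus $\la\cdot,\cdot\ra$ is real valued on the real form $V_\R=\{v\in V\mid\phi(v)=v\}$, and
\[
(u,v)_\phi=\la u,\phi(v)\ra
\]
is a non-degenerate Hermitian form. It satisfies
\[
(Y(e^{zL(1)}(-z^{-2})^{L(0)}a,z^{-1})u,v)_\phi=(u,Y(\phi(a),z)v)_\phi ,
\]
and it is the only normalized Hermitian form with this property. The pair $(V,\phi)$ is \emph{unitary} if $(\cdot,\cdot)_\phi$ is positive definite.

By the \emph{signature} of a form we mean its positive index minus its negative index.

\begin{defi}
Suppose that $V$ has central charge $24$. Let $s(n)$ be the signature of $(\cdot,\cdot)_\phi$ on $V_{n+1}$, or equivalently that of $\la\cdot,\cdot\ra$ on $V_\R\cap V_{n+1}$. The \emph{signature series} of $\phi$ is
\[
S_\phi(\tau)=\sum_{n\ge-1}s(n)q^n .
\]
\end{defi}

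The next proposition is the usual argument for Cartan involutions. By \cite{Lam,CGGH}, it applies to every strongly regular holomorphic VOA of central charge $24$ with $V_1\neq0$.

\begin{prop}\label{Prop:known}
Let $(V,\phi_0)$ be unitary of central charge $24$. For every anti-linear involution $\phi$ there is a $g\in\Aut(V)$ with $g^2=1$ and $S_\phi=\tr_Vg\,q^{L(0)-1}$. Conversely, if $g\in\Aut(V)$ commutes with $\phi_0$ and $g^2=1$, then $g\phi_0$ is an anti-linear involution with this signature series.
\end{prop}

\begin{proof}
Set $k=\phi\phi_0\in\Aut(V)$. Then
\[
(ku,v)_{\phi_0}=\la u,\phi_0\phi\phi_0v\ra=(u,kv)_{\phi_0},\qquad (u,v)_\phi=(u,k^{-1}v)_{\phi_0}.
\]
Hence $k$ is diagonalizable with non-zero real eigenvalues. Let $g$ act on the $\lambda$-eigenspace of $k$ by the sign of $\lambda$. Eigenvalues of $k$ multiply under all the products $u_nv$, so $g$ is an automorphism. Its trace on $V_{n+1}$ is $s(n)$. For the converse, note that $k=g$ when $\phi=g\phi_0$.
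\end{proof}

Write $J=\sum_nc(n)q^n$. Thus $c(-1)=1$, $c(0)=0$, and $c(n)=0$ for $n<-1$.

\begin{defi}
A VOA is of \emph{moonshine type} if it is simple, of CFT-type and of central charge $24$, and $\dim V_{n+1}=c(n)$ for all $n$.
\end{defi}

Such a VOA is self-dual, because $V_1=0$ \cite{Li}. By Zhu's theorem \cite{Zhu}, every strongly regular holomorphic VOA of central charge $24$ with $V_1=0$ is of moonshine type (see also \cite{DM}).

From now on, $V$ is of moonshine type and $\phi$ is an anti-linear involution of $V$. Then
\begin{equation}\label{Eq:bound}
s(-1)=1,\qquad s(0)=0,\qquad |s(n)|\le c(n)\quad\text{for all }n.
\end{equation}

\section{The Lie algebra of physical states}

All vector spaces in this section are real.

\subsection{The no-ghost theorem}
Let $I\!I=\Z^2$ be the even unimodular lattice with
\[
((m,n),(m',n'))=-mn'-m'n,
\]
and set $\h=\R\otimes I\!I$. Let $V_{I\!I}$ be the real lattice vertex algebra, with its normalized invariant form. Let $\theta$ be the involutive lift of $-1$ for which $\la e^r,\theta e^r\ra=1$ for all $r\in I\!I$. We also write $\theta$ for the automorphism $1\otimes\theta$ of $V_\R\otimes V_{I\!I}$.

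We follow \cite[Sections 5 and 6]{Bo}. Let $P^1$ be the space of Virasoro primary vectors of weight one in $V_\R\otimes V_{I\!I}$. Let $\m$ be the quotient of $P^1$ by the radical of the invariant form restricted to $P^1$. Then $\m$ is an $I\!I$-graded Lie algebra with bracket $[x,y]=x_0y$. It has an involution $\theta$ with $\theta(\m_r)=\m_{-r}$ and two symmetric bilinear forms
\[
(x|y)=-\la x,y\ra,\qquad (x,y)_0=-(x|\theta y).
\]
The first is invariant and non-degenerate, and it pairs $\m_r$ with $\m_{-r}$. The second restricts to a non-degenerate form on each $\m_r$.

The no-ghost theorem \cite{GT}, in the form \cite[Theorem 5.1]{Bo}, applies to any Virasoro module of central charge $24$ that satisfies two conditions:
\begin{itemize}
\item it is a sum of finite-dimensional $L(0)$-eigenspaces with non-negative integral eigenvalues;
\item it has a non-degenerate bilinear form for which $L(n)$ is adjoint to $L(-n)$.
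\end{itemize}
The form is not required to be definite. For $V_\R$ the theorem reads as follows.

\begin{thm}[{\cite[Theorem 5.1]{Bo}}]\label{Thm:ng}
We have $\m_0=\h$. For $(m,n)\neq(0,0)$ there is an isometry
\[
\bigl(\m_{(m,n)},(\cdot,\cdot)_0\bigr)\cong\bigl(V_\R\cap V_{mn+1},\la\cdot,\cdot\ra\bigr).
\]
\end{thm}

In particular, $\m_{(m,n)}$ has dimension $c(mn)$ and signature $s(mn)$. It vanishes if exactly one of $m,n$ is zero. On $\h$, the involution $\theta$ is $-1$ and $(\cdot|\cdot)$ is the lattice form. For $h\in\h$, $x\in\m_r$ and $y\in\m_{-r}$, we have
\begin{equation}\label{Eq:bracket}
[h,x]=(h,r)x,\qquad [x,y]=(x|y)\,r .
\end{equation}

\subsection{The monster Lie algebra}
For the positive definite real form of $V^\natural$, the construction gives the monster Lie algebra $\m^\natural$. We denote its involution by $\theta^\natural$ and its second form by $(\cdot,\cdot)_0^\natural$. This form is positive definite on $\m^\natural_r$ for all $r\neq0$.

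Let $(\alpha_i)_{i\in I}$ be a family in $I\!I$ that contains $(1,n)$ exactly $c(n)$ times for each $n$, and no other vectors. Let $i_0$ be the index with $\alpha_{i_0}=(1,-1)$.

\begin{thm}[{\cite[Sections 4, 7 and 8]{Bo}; see also \cite{Ju}}]\label{Thm:Bo}
\leavevmode
\begin{enumerate}[{\rm (1)}]
\item The Lie algebra $\m^\natural$ is generated by $\h$ and elements $e_i,f_i=-\theta^\natural(e_i)$, $i\in I$, with defining relations
\begin{gather*}
[\h,\h]=0,\qquad [h,e_i]=(h,\alpha_i)e_i,\qquad [h,f_i]=-(h,\alpha_i)f_i,\\
[e_i,f_j]=\delta_{ij}\alpha_i,\\
(\ad e_{i_0})^ne_j=(\ad f_{i_0})^nf_j=0\quad\text{if }\alpha_j=(1,n),\ n\ge1.
\end{gather*}
\item Let $E=\bigoplus_{m>0,\,n\in\Z}\m^\natural_{(m,n)}$. The Lie algebra homology $H_*(E)$ vanishes in degree $(m,n)$ whenever $m\ge2$ and $n\ge1$.
\end{enumerate}
\end{thm}

The only orthogonal pair of simple roots is $(1,-1),(1,1)$. The corresponding commutation relation is the case $n=1$ of the last line in (1).

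\subsection{The signature as a trace}

\begin{prop}\label{Prop:sigma}
There is a graded automorphism $\sigma$ of $\m^\natural$ such that $\sigma^2=1$ and
\[
\tr\bigl(\sigma|\m^\natural_{(m,n)}\bigr)=s(mn)\qquad\text{for all }(m,n)\neq(0,0).
\]
\end{prop}

\begin{proof}
For each $n$, choose a basis $\{x_i\mid\alpha_i=(1,n)\}$ of $\m_{(1,n)}$ such that
\[
(x_i,x_j)_0=\varepsilon_i\delta_{ij},\qquad\varepsilon_i=\pm1.
\]
Set $y_i=-\varepsilon_i\theta(x_i)$. We check that the elements $x_i,y_i$ satisfy the relations of Theorem \ref{Thm:Bo} (1).

If $\alpha_i=\alpha_j$, then $(x_i|y_j)=\delta_{ij}$, and \eqref{Eq:bracket} gives $[x_i,y_j]=\delta_{ij}\alpha_i$. If $\alpha_i\neq\alpha_j$, then $[x_i,y_j]$ lies in $\m_{(0,k)}$ for some $k\neq0$, and this space is zero. If $\alpha_j=(1,n)$ with $n\ge1$, then $(\ad x_{i_0})^nx_j\in\m_{(n+1,0)}=0$, and likewise for the $y_j$. The relations involving $\h$ are clear. We obtain a graded homomorphism
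\[
\pi:\m^\natural\to\m,\qquad \pi(e_i)=x_i,\quad\pi(f_i)=y_i,\quad\pi|_\h=1 .
\]
The formula \eqref{Eq:bracket} holds in both algebras. Hence $(\pi x|\pi y)=(x|y)$ for $x\in\m^\natural_r$ and $y\in\m^\natural_{-r}$. So $\pi$ is injective. Corresponding graded pieces have the same dimension by Theorem \ref{Thm:ng}, and therefore $\pi$ is an isomorphism.

The defining relations of $\m^\natural$ are preserved by
\[
\sigma(e_i)=\varepsilon_ie_i,\qquad\sigma(f_i)=\varepsilon_if_i,\qquad\sigma|_\h=1 .
\]
This defines a graded automorphism with $\sigma^2=1$. It commutes with $\theta^\natural$, and it preserves $(\cdot|\cdot)$ by \eqref{Eq:bracket}. So it is an orthogonal involution of each Euclidean space $\m^\natural_r$, $r\neq0$.

Since $\theta(x_i)=-\varepsilon_iy_i$ and $\theta(y_i)=-\varepsilon_ix_i$, we have $\pi^{-1}\theta\pi=\theta^\natural\sigma$. It follows that
\[
(\pi x,\pi y)_0=-(x|\theta^\natural\sigma y)=(x,\sigma y)_0^\natural .
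\]
Thus the signature of $\m_r$ is the trace of $\sigma$ on $\m^\natural_r$. The claim now follows from Theorem \ref{Thm:ng}.
\end{proof}

\begin{rmk}
The automorphism $\sigma$ depends on the choice of the bases, and it need not come from an automorphism of $V$. Its actions on $\m^\natural_{(m,n)}$ and on $\m^\natural_{(1,mn)}$ give two operators on $V_{mn+1}$, and there is no reason for them to agree. They have the same trace because they compute the same signature. This is all that will be used.
\end{rmk}

\section{Replication formulas}

In this section, we write $f=S_\phi$, $a_n=s(n)$ and $c_n=c(n)$. By \eqref{Eq:bound}, the series $f$ converges on the upper half plane $\HH$, and
\begin{equation}\label{Eq:growth}
|f(\tau)|\le J(i\Imm\tau).
\end{equation}

\subsection{The twisted denominator identity}
Define polynomials $F_m$ by
\[
-\log\Bigl(1-Xp+\sum_{n\ge1}a_np^{n+1}\Bigr)=\sum_{m\ge1}F_m(X)\frac{p^m}{m}.
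\]
Newton's identities give
\begin{equation}\label{Eq:Faber}
\begin{aligned}
F_2&=X^2-2a_1,\\
F_3&=X^3-3a_1X-3a_2,\\
F_4&=X^4-4a_1X^2-4a_2X+2a_1^2-4a_3,\\
F_6&=X^6-6a_1X^4-6a_2X^3+(\text{terms of degree}\le2).
\end{aligned}
\end{equation}
Let $F_m^\natural$ be the polynomials obtained by replacing $a_n$ with $c_n$.

\begin{prop}\label{Prop:rep}
Set $f^{(a)}=f$ for $a$ odd and $f^{(a)}=J$ for $a$ even. Then
\begin{equation}\label{Eq:rep}
F_m(f(\tau))=\sum_{ad=m}\ \sum_{0\le b<d}f^{(a)}\Bigl(\frac{a\tau+b}{d}\Bigr)\qquad(m\ge1).
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma$ be as in Proposition \ref{Prop:sigma}. Each graded piece of the exterior algebra $\bigwedge E$ is finite-dimensional, so we may form
\begin{align*}
P&=\sum_{k,m,n}(-1)^k\tr\bigl(\sigma|({\textstyle\bigwedge^k}E)_{(m,n)}\bigr)p^mq^n\\
&=\exp\Bigl(-\sum_{a\ge1}\frac1a\sum_{d\ge1}\sum_{n\in\Z}\tr\bigl(\sigma^a|E_{(d,n)}\bigr)p^{ad}q^{an}\Bigr).
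\end{align*}
The coefficient of $p^0$ is $1$, and that of $p^1$ is $-f$.

Let $m\ge2$. If $n\ge1$, the coefficient of $p^mq^n$ vanishes by Theorem \ref{Thm:Bo} (2) and the Euler--Poincar\'e principle. Now let $n\le0$. Every root of $E$ other than $(1,-1)$ has positive second coordinate, and $E_{(1,-1)}$ is one-dimensional. Hence the only contribution comes from $E_{(1,-1)}\otimes E_{(m-1,1)}$, with $k=2$ and $n=0$. Its trace is $s(-1)s(m-1)=a_{m-1}$. Therefore
\[
P=1-fp+\sum_{n\ge1}a_np^{n+1}.
\]
The trace of $\sigma^a$ on $E_{(d,n)}$ is the coefficient of $q^{dn}$ in $f^{(a)}$. Comparing the coefficients of $p^m$ in the two expressions for $-\log P$ gives \eqref{Eq:rep}.
\end{proof}

The same argument with $\sigma=1$ gives the classical formulas
\begin{equation}\label{Eq:repJ}
F^\natural_m(J(\tau))=\sum_{ad=m}\ \sum_{0\le b<d}J\Bigl(\frac{a\tau+b}{d}\Bigr).
\end{equation}

\subsection{Modularity}
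Set
\[
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad U=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
Recall that $\Gamma_0(2)=\la-1,T,U\ra$ and $\Gamma_0(4)=\la-1,T,U^2\ra$. We also set
\[
A=f(\tau/2),\qquad B=f((\tau+1)/2),\qquad C=J(2\tau).
\]
The case $m=2$ of \eqref{Eq:rep} is
\begin{equation}\label{Eq:two}
A+B+C=f^2-2a_1 .
\end{equation}

\begin{lem}\label{Lem:quad}
The function $f$ is a root of a quadratic polynomial with coefficients in $\C[J(\tau),J(2\tau)]$.
\end{lem}

\begin{proof}
Evaluate \eqref{Eq:rep} at $\tau/2$ and at $(\tau+1)/2$, and \eqref{Eq:repJ} at $2\tau$, for $m=2$ and $m=3$. Adding the results and comparing with \eqref{Eq:rep} for $m=4$ and $m=6$, we obtain
\begin{align*}
F_2(A)+F_2(B)+F_2^\natural(C)&=F_4(f)+2J,\\
F_3(A)+F_3(B)+F_3^\natural(C)&=F_6(f).
\end{align*}
Let $p_k=A^k+B^k+C^k$, and let $w_k$ be the $k$-th elementary symmetric function of $A,B,C$. By \eqref{Eq:Faber} and \eqref{Eq:two}, we have $w_1=f^2-2a_1$ and
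\begin{align*}
p_2&=f^4-4a_1f^2-4a_2f+2J+\text{const},\\
p_3&=F_6(f)+3a_1w_1+3(c_1-a_1)C+\text{const}.
\end{align*}
Hence
\[
w_2=\tfrac12(w_1^2-p_2)=2a_2f-J+\text{const}.
\]
In $3w_3=p_3-w_1^3+3w_1w_2$, the terms in $f^6$, $f^4$ and $f^3$ cancel. This leaves
\[
w_3=-w_1J+(c_1-a_1)C+R(f),
\]
where $R\in\C[X]$ has degree at most $2$. Now substitute these expressions into
\[
C^3-w_1C^2+w_2C-w_3=0 .
\]
The result is an equation of degree at most $2$ in $f$ over $\C[J,C]$. The coefficient of $f^2$ is $-C^2+J+\text{const}=-q^{-4}+\cdots$, which is non-zero.
\end{proof}

\begin{lem}\label{Lem:eps}
We have $f\circ U=\epsilon f$ for some $\epsilon=\pm1$.
\end{lem}

\begin{proof}
The coefficients in Lemma \ref{Lem:quad} are invariant under $\Gamma_0(2)$. Meromorphic functions on $\HH$ form a field, so the $\Gamma_0(2)$-orbit of $f$ has at most two elements. The stabilizer of $f$ therefore contains $U^2$. It also contains $-1$ and $T$, and hence all of $\Gamma_0(4)$.

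It follows that $A$ is invariant under $\Gamma(2)$. Since $\Gamma_0(2)=\Gamma(2)\cup\Gamma(2)T$, the sum $A+B=A+A\circ T$ is invariant under $\Gamma_0(2)$. By \eqref{Eq:two}, so is $f^2$.
\end{proof}

\subsection{The four solutions}
The curve $X_0(2)$ has two cusps, $\infty$ and $0$. The function $t=q^{-1}-24+276q-\cdots$ is a Hauptmodul for $\Gamma_0(2)$. It has no zeros or poles on $\HH$, and it satisfies
\begin{equation}\label{Eq:t}
t(-1/z)=2^{12}/t(z/2),\qquad t((1+i)/2)=-64 .
\end{equation}

Set $g(z)=f(-1/z)$ and $Q=e^{2\pi iz}$. If $\tau=-1/z$, then $-1/(z+2)=U^{-1}\tau$, so $g(z+2)=\epsilon g(z)$. By \eqref{Eq:growth} and the modular invariance of $J$,
\[
|g(x+iy)|\le J\bigl(i(x^2+y^2)/y\bigr)=O(e^{2\pi y})\qquad(0\le x\le4,\ y\ge1).
\]
Thus $g$ has a Fourier expansion in which all exponents of $Q$ are at least $-1$. These exponents lie in $\frac12\Z$ if $\epsilon=1$, and in $\frac14+\frac12\Z$ if $\epsilon=-1$.

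For $\tau=-1/z$, we have $(\tau+1)/2=U\bigl((z-1)/2\bigr)$. So \eqref{Eq:two} becomes
\[
g(z)^2-2a_1=g(2z)+\epsilon f((z-1)/2)+J(z/2).
\]
Since $f((z-1)/2)=-Q^{-1/2}+O(Q^{1/2})$, this gives
\begin{equation}\label{Eq:cusp}
g(z)^2=g(2z)+(1-\epsilon)Q^{-1/2}+O(1).
\end{equation}

\begin{prop}\label{Prop:solve}
If $\epsilon=1$, then $f$ is $J$, $T_{2A}$ or $T_{2B}$. If $\epsilon=-1$, then $f=T_{2a}$.
\end{prop}

\begin{proof}
\noindent\textbf{Case:} $\epsilon=1$. Write $g=\alpha Q^{-1}+\beta Q^{-1/2}+O(1)$. The coefficients of $Q^{-2}$ and $Q^{-3/2}$ in \eqref{Eq:cusp} give $\alpha^2=\alpha$ and $\alpha\beta=0$. If $\alpha=0$, the coefficient of $Q^{-1}$ gives $\beta^2=\beta$. Hence
\[
(\alpha,\beta)\in\{(1,0),(0,1),(0,0)\}.
\]
By \eqref{Eq:t}, these are the principal parts at the cusp $0$ of $J$, $T_{2A}$ and $T_{2B}$, respectively. The difference between $f$ and the corresponding function is holomorphic on $X_0(2)$ and vanishes at $\infty$. It is therefore zero.

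\medskip
\noindent\textbf{Case:} $\epsilon=-1$. Write $g=\alpha Q^{-3/4}+\beta Q^{-1/4}+O(Q^{1/4})$. The coefficients of $Q^{-3/2}$ and $Q^{-1}$ in \eqref{Eq:cusp} give
\begin{equation}\label{Eq:ab}
\alpha^2=\alpha,\qquad\alpha\beta=0 .
\end{equation}
The function $E_6/\eta^{12}$ changes sign under $\tau\mapsto\tau+1$ and under $\tau\mapsto-1/\tau$. Hence $T_{2a}\circ U=-T_{2a}$ and $T_{2a}(-1/z)=-Q^{-1/4}+O(Q^{1/4})$.

Set $D=f-T_{2a}$. Then $D\circ T=D$, $D\circ U=-D$ and $D=O(q)$. At the other cusp,
\begin{equation}\label{Eq:D}
D(-1/z)=\alpha Q^{-3/4}+(\beta+1)Q^{-1/4}+O(Q^{1/4}).
\end{equation}
So $D^2$ is a function on $X_0(2)$ whose only possible pole is at $0$, of order at most $3$. Thus it is a polynomial in $t^{-1}$ of degree at most $3$. This polynomial is divisible by $t^{-2}$, because $D=O(q)$.

The element $UT^{-1}$ fixes $(1+i)/2$ and changes the sign of $D$. Hence $D$ vanishes at this point. By \eqref{Eq:t},
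\[
D^2=\kappa\,t^{-3}\Bigl(1+\frac{t}{64}\Bigr)
\]
for some constant $\kappa$. Put $X=Q^{1/2}$. Then $t(-1/z)=2^{12}X(1+24X+\cdots)$, and
\[
D(-1/z)^2=2^{-36}\kappa\,X^{-3}(1-8X+\cdots).
\]
Comparison with \eqref{Eq:D} gives
\[
2^{-36}\kappa=\alpha^2,\qquad 2\alpha(\beta+1)=-8\alpha^2 .
\]
If $\alpha=1$, then $\beta=-5$, which contradicts \eqref{Eq:ab}. So $\alpha=0$, $\kappa=0$ and $D=0$.
\end{proof}

\section{Unitary forms}

Proposition \ref{Prop:solve} proves the main theorem.

\begin{thm}\label{Thm:main}
Let $V$ be a VOA of moonshine type, for example a strongly regular holomorphic VOA of central charge $24$ with $V_1=0$. Let $\phi$ be an anti-linear involution of $V$. Then the signature series $S_\phi$ is one of the four functions in \eqref{Eq:four}. The positive and negative indices of $(\cdot,\cdot)_\phi$ on $V_2$ are as in Table \ref{T:sig}.
\end{thm}

\begin{table}[ht]
\caption{Invariant Hermitian forms on $V_2$}\label{T:sig}
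\begin{tabular}{|c|r|r|r|}
\hline
$S_\phi$&signature&positive index&negative index\\ \hline\hline
$J$&$196884$&$196884$&$0$\\
$T_{2A}$&$4372$&$100628$&$96256$\\
$T_{2B}$&$276$&$98580$&$98304$\\
$T_{2a}$&$-492$&$98196$&$98688$\\ \hline
\end{tabular}
\end{table}

\begin{cor}\label{Cor:uni}
Let $V$ and $\phi$ be as in Theorem \ref{Thm:main}. The following are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $(V,\phi)$ is unitary.
\item $(\cdot,\cdot)_\phi$ is positive definite on the Griess algebra $V_2$.
\item $(\cdot,\cdot)_\phi$ is positive definite on some subspace of $V_2$ of dimension greater than $100628$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). If (3) holds, then $S_\phi=J$ by Table \ref{T:sig}. This means that the signature of every weight space equals its dimension, which is (1).
\end{proof}

\begin{rmk}
The Monster preserves the positive definite real form of $V^\natural$. Its two classes of involutions have graded traces $T_{2A}$ and $T_{2B}$ \cite{FLM,Bo}. By Proposition \ref{Prop:known}, the first three rows of Table \ref{T:sig} therefore occur for $V^\natural$. In particular, the bound in Corollary \ref{Cor:uni} (3) cannot be lowered. The same proposition shows that the last row does not occur for $V^\natural$. We do not know whether it occurs for another VOA of moonshine type.
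\end{rmk}

Finally, we combine Theorem \ref{Thm:main} with the known case $V_1\neq0$.

\begin{thm}
Suppose that $V$ is a strongly regular holomorphic VOA of central charge $24$ that is not unitary. Then $V_1=0$. Moreover, either $V$ has no real form, or every real form of $V$ has signature series $T_{2A}$, $T_{2B}$ or $T_{2a}$.
\end{thm}

\begin{proof}
We have $V_1=0$ by \cite{Lam,CGGH}, so $V$ is of moonshine type. A real form is the fixed point set of an anti-linear involution $\phi$. Since $(V,\phi)$ is not unitary, $S_\phi\neq J$, and Theorem \ref{Thm:main} applies.
\end{proof}

\end{document}
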